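\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\title{A short proof of two hypergraph non-jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A number \(\alpha\in[0,1)\) is a \emph{jump} for \(r\)-uniform hypergraphs if exceeding density \(\alpha\), by however little, forces large subgraphs whose density exceeds \(\alpha\) by a fixed amount. Frankl and R\"odl found the first non-jumps. Shaw proved that \(2\cdot\frac{r!}{r^r}\) is a non-jump for every \(r\geq4\), and that \(\frac6{121}(5\sqrt5-2)\) is a non-jump for \(r=3\).

We give a short, self-contained proof of both results. It works directly from the definition of a jump, and uses the same sparse \(3\)-graph for every \(r\). The optimisation needs only the AM--GM inequality and the maximum of one cubic in one variable.
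\end{abstract}

\section{Introduction}

An \emph{\(r\)-graph} \(G\) consists of a finite set of vertices and a family of \(r\)-element sets of vertices, called edges. If \(G\) has \(n\) vertices, we call \(n\) its \emph{order} and \(|E(G)|/\binom nr\) its \emph{density}. A number \(\alpha\in[0,1)\) is a \emph{jump} for \(r\)-graphs if some \(\delta>0\) has the following property: whatever \(\varepsilon>0\) and \(m\geq r\) are given, all large enough \(r\)-graphs of density at least \(\alpha+\varepsilon\) contain a subgraph of order \(m\) with density at least \(\alpha+\delta\). Otherwise \(\alpha\) is a \emph{non-jump}.

There are no non-jumps for \(2\)-graphs, by the Erd\H{o}s--Stone theorem \cite{ES}. Erd\H{o}s \cite{E} showed that there are none below \(\frac{r!}{r^r}\) for \(r\)-graphs, and conjectured that there are none at all. Frankl and R\"odl \cite{FR} refuted this for every \(r\geq3\), and attention turned to how small a non-jump can be. For \(3\)-graphs, Frankl, Peng, R\"odl, and Talbot \cite{FPRT} reached \(\frac59\), and Yan and Peng \cite{YP} reached \(\frac{12}{25}\). Peng \cite{P} showed how to carry any non-jump to higher uniformities. In 2025, Shaw \cite{S} improved on these values with the following two theorems.

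\begin{theorem}[Shaw \cite{S}]\label{thm:four}
If \(r\geq4\), then \(2\cdot\frac{r!}{r^r}\) is a non-jump for \(r\)-graphs.
\end{theorem}

\begin{theorem}[Shaw \cite{S}]\label{thm:three}
The number \(\frac6{121}\left(5\sqrt5-2\right)\) is a non-jump for \(3\)-graphs.
\end{theorem}

Shaw deduces these from a general criterion, which is proved using Tur\'an densities and their invariance under blowing up. He verifies its hypothesis by examining the stationary points of polynomials in several variables, on the interior and the faces of a simplex. For \(r=4\) this involves a numerical root of a quintic and a Hessian test. (We refer to the arXiv version of June 2025. Shaw also shows that his criterion yields no smaller values, and we do not revisit that short argument.)

Our purpose is to give a simpler proof of Theorems \ref{thm:four} and \ref{thm:three}, which relies on no outside result. We keep Frankl and R\"odl's strategy of inserting a sparse hypergraph into a blow-up, and we keep Shaw's two underlying patterns. There are two new ingredients. For \(r=4\), we insert a sparse \(3\)-graph into half of a class and extend its edges by the other half, where Shaw inserts a sparse \(4\)-graph into the whole class. For both theorems, we bound the net effect of the insertion by a single product of three factors, so that AM--GM can replace the search for stationary points.

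Several further non-jumps have been found since \cite{S}. Liu and Mubayi \cite{LM} proved that \(\frac49\) is a non-jump for \(3\)-graphs. With Peng's theorem this gives a second proof of Theorem \ref{thm:four}, but one that depends on the high-cogirth Steiner systems of Delcourt and Postle \cite{DP}. Liu and Pikhurko \cite{LP} found an interval of non-jumps ending at \(1\). Gu showed that \(\frac{r!}{r^r}\) is itself a non-jump for \(r\geq5\); see Gillott and Shaw \cite{GS}, who derive many other non-jumps from this. For sufficiently large \(r\), a result of Li, Liu, and Mubayi, quoted in \cite{LL}, covers all of \(\left[\frac{r!}{r^r},1\right)\). As far as we know, the only earlier proof of Theorem \ref{thm:three} is Shaw's.

Section 2 reduces the problem to finding suitable patterns. Section 3 constructs the sparse \(3\)-graph. Both sections are standard in substance, and are included with full proofs. Section 4 contains the two constructions and their analysis.

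\section{Patterns and blow-ups}

We use the language of patterns, as in \cite{HLYZ,S}. An \emph{\(r\)-pattern} \(P\) is a finite set of vertices together with a set of \(r\)-element multisets of vertices, called edges. Write \(m_e(v)\) for the multiplicity of the vertex \(v\) in the edge \(e\). A \emph{weighting} \(w\) gives the vertices non-negative weights with sum \(1\), and we put
\[w(P)=\sum_{e\in E(P)}\ \prod_{v}\frac{w(v)^{m_e(v)}}{m_e(v)!}.\]
We call \(w\) \emph{\(m\)-supported} if at most \(m\) of the weights are non-zero.

To form a \emph{blow-up} of \(P\), replace each vertex \(v\) by a class of \(k_v\geq0\) vertices. An \(r\)-set is an edge of the blow-up if, for some \(e\in E(P)\), it has exactly \(m_e(v)\) vertices in the class of each \(v\). The result is an \(r\)-graph of order \(n=\sum_vk_v\), and its number of edges is
\[\sum_{e\in E(P)}\ \prod_v\binom{k_v}{m_e(v)}.\]
For the weighting \(w(v)=k_v/n\), this number is at most \(w(P)n^r\), and differs from it by \(O(n^{r-1})\) when \(P\) is fixed.

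The following form of Frankl and R\"odl's criterion \cite{FR} comes straight from the definition of a jump.

\begin{lemma}\label{lem:criterion}
Let \(0<\lambda<\frac1{r!}\). Suppose that for every \(m\geq r\) there is an \(r\)-pattern \(P\) such that \(w(P)>\lambda\) for some weighting \(w\), but \(w(P)\leq\lambda\) for every \(m\)-supported weighting \(w\). Then \(r!\lambda\) is a non-jump for \(r\)-graphs.
\end{lemma}

\begin{proof}
Given \(\delta>0\), choose \(m\) so that \(\lambda m^r/\binom mr<r!\lambda+\delta\), and take the corresponding \(P\). Choose a weighting \(w\) and \(\varepsilon>0\) with \(r!\,w(P)>r!\lambda+\varepsilon\). Taking \(k_v/n\to w(v)\), we obtain arbitrarily large blow-ups of \(P\) with density at least \(r!\lambda+\varepsilon\). Any \(m\) vertices of such a blow-up induce a blow-up of \(P\) with at most \(m\) non-empty classes. They therefore span at most \(\lambda m^r\) edges, and so have density less than \(r!\lambda+\delta\). Hence no \(\delta\) has the property required of a jump.
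\end{proof}

\section{A sparse 3-graph}

For a \(3\)-graph \(Q\) on \([t]=\{1,\dots,t\}\) and any numbers \(w_1,\dots,w_t\geq0\), write \(w(Q)=\sum_{ijk\in E(Q)}w_iw_jw_k\). The next lemma gives a \(Q\) with many edges which, on any small set of vertices, weighs no more than a single edge. Both the random deletion and the ordering argument in its proof are those of Frankl and R\"odl \cite{FR}.

\begin{lemma}\label{lem:sparse}
For every \(m\geq3\) there are \(t\) and a \(3\)-graph \(Q\) on \([t]\), with at least \(2t^2\) edges, for which the following holds. If \(w_1,\dots,w_t\geq0\), and at most \(m\) of these are non-zero, then there are \(p,q,s\geq0\) with
\[\sum_iw_i=p+q+s,\qquad \sum_iw_i^2\geq2pq,\qquad w(Q)\leq pqs.\]
\end{lemma}

\begin{proof}
Let \(t\) be large in terms of \(m\), and select each triple in \([t]\) independently with probability \(18/t\). Call a set of \(k\) vertices \emph{crowded} if \(3\leq k\leq m\) and it contains at least \(k-1\) selected triples. We expect \(3(t-1)(t-2)\) selected triples, but only \(\sum_{k=3}^mO\left(t^k\cdot t^{-(k-1)}\right)=O(t)\) crowded sets. Discard every triple that lies in a crowded set. In expectation \(3t^2-O(t)\) triples remain. So some outcome is a \(3\)-graph \(Q\) with at least \(2t^2\) edges, in which any \(k\) vertices span at most \(k-2\) edges for \(3\leq k\leq m\).

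Now relabel the vertices so that \(w_1\geq\dots\geq w_t\). Only edges inside \([m]\) contribute to \(w(Q)\). List them as \(e_1,e_2,\dots\), in non-decreasing order of their largest vertex. If the largest vertex of \(e_j\) is \(k\), then \([k]\) spans at least \(j\) edges, so \(k\geq j+2\). Thus \(e_j\) contributes at most \(w_1w_2w_{j+2}\), and we may take \(p=w_1\), \(q=w_2\), and \(s=w_3+\dots+w_t\).
\end{proof}

\section{The two non-jumps}

Fix \(m\), and take \(t\) and \(Q\) from Lemma \ref{lem:sparse}. The two patterns we build both have vertex set \(\{A,B,C\}\cup[t]\). Given a weighting \(w\), we write \(a,b,c\) for the weights of \(A,B,C\), and \(w_i\) for the weight of \(i\in[t]\). We put \(x=\sum_iw_i\), so that \(a+b+c+x=1\). When \(w\) is \(m\)-supported, \(p,q,s\) denote the numbers given by Lemma \ref{lem:sparse}, so that \(x=p+q+s\).

\begin{proof}[Proof of Theorem \ref{thm:three}]
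Let \(\lambda=\frac1{121}(5\sqrt5-2)\), and note that \(\lambda>\frac9{121}>\frac2{27}\). The constant \(\lambda\) arises as the maximum on \([0,1]\) of the cubic
\[h(a)=\frac{a(1-a)^2}2+\frac{(1-2a)^3}{27}.\]
Indeed, \(h'(a)=\frac1{18}(11a^2-20a+5)\), so the maximum is attained at \(a_0=\frac1{11}(10-3\sqrt5)\). Since \(h(a)=\frac1{12}(1-a^2)-\frac16(1-2a)h'(a)\), its value is \(\frac1{12}(1-a_0^2)=\lambda\).

Let \(P\) be the \(3\)-pattern whose edges are those of \(Q\), together with
\[ABB,\quad ABC,\quad ACC,\quad ACi,\quad BCi,\quad Aij\qquad(i,j\in[t],\ i\neq j).\]
Thus \(A\) forms an edge with every pair from \(\{B,C\}\cup[t]\), repetition allowed, except the pairs \(Bi\) and \(ii\). Hence
\[w(P)=\frac{a(1-a)^2}2+xb(c-a)+w(Q)-\frac a2\sum_iw_i^2.\]
Take \(a=a_0\), \(x=b=c-a=\frac13(1-2a_0)\), and \(w_i=x/t\). Then \(a=\sqrt5\,x\), so
\[w(P)\geq h(a_0)+\frac{x^2}t\left(2x-\frac a2\right)>\lambda.\]

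By Lemma \ref{lem:criterion}, it remains to show that \(w(P)\leq\lambda\) when \(w\) is \(m\)-supported. For such \(w\) we have
\begin{equation}\label{eq:three}
w(P)\leq\frac{a(1-a)^2}2+xb(c-a)+pq(s-a).
\end{equation}
If neither of the last two terms is positive, then \(w(P)\leq\frac2{27}\) by AM--GM. If exactly one is positive, then its three factors are positive with sum at most \(1-2a\), and AM--GM gives \(w(P)\leq h(a)\leq\lambda\).

Suppose that both are positive. Then \(y=p+q+(s-a)\) and \(z=b+(c-a)\) lie in \([0,1]\), with \(x=a+y\) and \(3a+y+z=1\). By AM--GM,
\[w(P)\leq\frac{a(1-a)^2}2+\frac{(a+y)z^2}4+\frac{y^3}{27}.\]
Substituting \(a=\frac13(1-y-z)\), we obtain
\begin{align*}
108\,w(P)&\leq8-6(y+z)^2-2(y+z)^3+9(1+2y-z)z^2+4y^3\\
&=8+z^2(3-11z)-12yz(1-z)-2y^2(3-y+3z)\\
&\leq8+z^2(3-11z).
\end{align*}
If \(3-11z\) is positive, then AM--GM for \(\frac{11}2z\), \(\frac{11}2z\), \(3-11z\) gives \(z^2(3-11z)\leq\frac4{121}\), and otherwise this bound is trivial. So \(w(P)\leq\frac1{108}\left(8+\frac4{121}\right)=\frac9{121}<\lambda\).
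\end{proof}

In the second construction, the vertex \(C\) is added to every edge of \(Q\). These edges can then outweigh the missing edges \(ABii\) on a small support only if \(A\) and \(B\) are too light, and that costs more than it gains.

\begin{proof}[Proof of Theorem \ref{thm:four}]
We begin with \(r=4\), and apply Lemma \ref{lem:criterion} with \(\lambda=2\cdot4^{-4}=\frac1{128}\). Let \(P\) be the \(4\)-pattern with edges
\[ABCC,\qquad ABCi\quad(i\in[t]),\qquad ABij\quad(i\neq j\in[t]),\qquad Cijk\quad(ijk\in E(Q)).\]
Then
\[w(P)=\frac{ab}2\left((c+x)^2-\sum_iw_i^2\right)+c\,w(Q).\]
Taking \(a=b=c=\frac14\) and \(w_i=\frac1{4t}\) gives \(w(P)\geq\frac1{128}-\frac1{512t}+\frac1{128t}>\frac1{128}\).

Now let \(w\) be \(m\)-supported. Put \(d=a+b\) and \(y=c+s\), so that \(p+q+y+d=1\). The bracket above is non-negative, while \(ab\leq\frac14d^2\) and \(cs\leq\frac14y^2\). Hence
\[w(P)\leq\frac{d^2(1-d)^2}8+\frac{pq(y^2-d^2)}4.\]
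If the last term is positive, then by AM--GM it is at most
\[\frac1{16}\Big[(p+q)(y-d)\Big]\Big[(p+q)(y+d)\Big]\leq\frac1{16}\cdot\frac{(1-2d)^2}4\cdot\frac14.\]
So in any case it is at most \(\frac1{128}(1-2d)^2\). As \(d(1-d)\leq\frac14\), we conclude that
\[w(P)\leq\frac{4d(1-d)+(1-2d)^2}{128}=\frac1{128}.\]

For \(r>4\), we follow Peng \cite{P} and form an \(r\)-pattern \(P'\) by adding the same \(r-4\) new vertices to every edge of \(P\). Take a weighting of \(P\) with weight greater than \(2\cdot4^{-4}\), scale it by \(\frac4r\), and give each new vertex weight \(\frac1r\). This gives \(P'\) weight greater than \(2r^{-r}\). On the other hand, suppose an \(m\)-supported weighting \(w\) of \(P'\) puts total weight \(\sigma\) on the old vertices, and weights \(z_1,\dots,z_{r-4}\) on the new ones. By homogeneity and AM--GM,
\[w(P')\leq2\left(\frac\sigma4\right)^4z_1\cdots z_{r-4}\leq2r^{-r}.\]
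Lemma \ref{lem:criterion}, with \(\lambda=2r^{-r}\), completes the proof.
\end{proof}

This argument does not reach the non-jump \(\frac49\) of Liu and Mubayi \cite{LM}. The natural attempt is to delete \(B\) and \(C\) from our \(3\)-pattern. But the right-hand side of \eqref{eq:three} then still takes the value \(h(a_0)>\frac2{27}\), at \(a=a_0\) and \(p=q=s-a\). Liu and Mubayi avoid this by requiring every pair to lie in at most two edges of the sparse \(3\)-graph, which is where designs enter their proof.

\begin{question}
Is there a comparably short proof, without designs, that \(\frac49\) is a non-jump for \(3\)-graphs?
\end{question}

\end{document}
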